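\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\conn}{\operatorname{conn}}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\CeP}{\mathsf{C}_{=}\mathsf{P}}

\begin{document}

\title[Recognizing degree patterns]{\bf Degree patterns of finite groups are hard to recognize}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brauer's Problem 1 asks which multisets occur as the first column $X_1(G)$ of the character table of a finite group, or equivalently which algebras are complex group algebras. We show that this problem lies outside the polynomial hierarchy unless the hierarchy collapses, and that it is $\NP$-hard already for three distinct degrees. For a suitable fixed finite set of degrees, it is undecidable whether some group has multiplicities satisfying given linear equations and congruences. We also prove that Brauer's Problem 2, deciding whether $\C G\cong \C H$, is $\CeP$-complete for a natural family of $2$-groups of class at most two.
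\end{abstract}

\maketitle

\section{Introduction and Notations}
Groups in this paper are finite, and characters are taken over $\C$. For a group $G$, write $n_d(G)$ for the number of its irreducible characters of degree $d$. The first column $X_1(G)$ of the character table, read as a multiset, is the same thing as the sequence $(n_d(G))_{d\geq 1}$. A \emph{list} is a finitely supported sequence $x=(x_d)_{d\geq1}$ of non-negative integers. It is a \emph{degree pattern} if $x=X_1(G)$ for some group $G$. Since
$$\C G\cong\bigoplus_{d\geq 1} M_d(\C)^{\,n_d(G)},$$
degree patterns correspond to isomorphism types of complex group algebras. The first two problems of Brauer \cite{Brauer} ask which algebras occur as $\C G$, and when two groups have isomorphic group algebras.

Much is known about Problem 2 for groups close to being simple. Tong-Viet proved that $X_1(G)$ determines the symmetric groups \cite{TV1} and the non-abelian simple groups (see \cite{TV2}). This was extended to all quasi-simple groups in \cite{BNOT}, while it fails for some almost simple groups \cite{BY}. For arbitrary groups, Isaacs \cite{Isaacs86} showed that $X_1(G)$ detects a normal $p$-complement. Problem 1, which is recalled in \cite{TV1} as largely untouched, has seen less progress. The main general result is a necessary condition due to Moret\'o \cite{Moreto} and Craven \cite{Craven}: the order of $G$ is bounded in terms of $\max_d n_d(G)$. In this paper we show that there is an obstruction to answering either problem in general.

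Let $\PP$ be the set of degree patterns. We encode a list by the pairs $(d,x_d)$ with $x_d>0$, written in binary. A list determines the order of any group realizing it, so membership in $\PP$ can be decided by exhaustive search. What Problem 1 asks for is a criterion. Consider any criterion built from conditions that can be tested in polynomial time, such as inequalities, divisibility and primality, with a fixed number of quantifiers over auxiliary integers, matrices or other data of polynomial size. Such a criterion defines a set in some level $\Sigma_k^p$ of the polynomial hierarchy $\PH$, where $\Sigma_1^p=\NP$. It is a standard conjecture that $\PH\neq\Sigma_k^p$ for every $k$. Under this conjecture, our first result says that no such criterion exists.

\begin{theorem}\label{main} Let $k\geq 1$. If $\PP\in\Sigma_k^p$, then $\cP^{\#\cP}\subseteq\Sigma_k^p$ and $\PH=\Sigma_k^p$. The same holds with $\PP$ replaced by the set of degree patterns in which every degree is a power of $2$.
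\end{theorem}

The problem is hard even with three distinct degrees. For $e\geq 2$, let $\NN_e$ be the set of positive integers $q$ such that the $r$-part of $q$ is congruent to $1$ modulo $e$ for every prime $r$. Thus $1\in\NN_e$, and $\NN_2$ is the set of odd positive integers.

\begin{theorem}\label{three} Let $p$ be a prime, let $a,b\geq 0$ be integers with $p\mid a$, and put $N=1+a+p^2b$. The algebra
$$\C^{\,p^2}\oplus M_p(\C)^{a}\oplus M_{p^2}(\C)^{b}$$
is a group algebra if and only if one of the following holds:

$(i)$ $N=q_0q_1\cdots q_p$ with $q_i\in\NN_p$ and $\sum_{i=0}^p(q_i-1)=a$;

$(ii)$ $N=(a+1)q$ with $a+1\in\NN_p$ and $q\in\NN_{p^2}$.

\noindent Deciding this, given $p,a,b$, is $\NP$-complete under polynomial-time disjunctive reductions. In particular, if $\PP\in\cP$ then $\cP=\NP$.
\end{theorem}

Here a disjunctive reduction computes polynomially many instances and answers yes if at least one of them is a yes-instance.

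The next result needs no hypothesis from complexity theory. Let $D$ be a finite set of positive integers. A \emph{linear condition on $D$} is a finite system of linear equations and linear congruences in unknowns $x_d$, $d\in D$. A group $G$ \emph{satisfies} it if $\cd(G)\subseteq D$ and $x_d=n_d(G)$ is a solution.

\begin{theorem}\label{undec} Let $E$ be a recursively enumerable set of non-negative integers. Then there exist a finite set $D$, a linear condition $\mathcal L$ on $D$ and a linear form $f$ in the $x_d$ with rational coefficients such that
$$E=\{f(X_1(G))\mid G\text{ satisfies }\mathcal L\}.$$
\end{theorem}

In terms of group algebras this gives the following.

\begin{corollary}\label{cor} There exist finite-dimensional semisimple complex algebras $A_1,\dots,A_r$ for which no algorithm decides, given a finite-dimensional semisimple complex algebra $A_0$, whether
$$\C G\cong A_0\oplus A_1^{m_1}\oplus\cdots\oplus A_r^{m_r}$$
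for some group $G$ and some integers $m_1,\dots,m_r\geq0$.
\end{corollary}

Finally we turn to Problem 2. A bilinear map $\beta:\F_2^a\times\F_2^a\to\F_2^b$, given by its structure constants, defines a $2$-group $P_\beta=\F_2^a\times\F_2^b$ of class at most two, with product
$$(u,z)(u',z')=(u+u',\,z+z'+\beta(u,u')).$$
Recall that $\CeP$ consists of the sets $\{w\mid g(w)=h(w)\}$ with $g,h\in\#\cP$.

\begin{theorem}\label{iso} Deciding whether $\C P_\beta\cong\C P_\gamma$, given $\beta$ and $\gamma$, is $\CeP$-complete under polynomial-time many-one reductions. In particular, if this problem lies in $\Sigma_k^p$ for some $k\geq 1$, then $\PH=\Sigma_k^p$.
\end{theorem}

We point out the limits of these results. Theorems \ref{main}, \ref{three} and \ref{iso} exclude criteria only under the usual conjectures of complexity theory. The binary encoding of the multiplicities is essential in the proofs of Theorems \ref{main} and \ref{three}. Also, all the groups we construct are metabelian, so nothing is claimed about, say, perfect groups.

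The proofs go as follows. In Theorem \ref{th1} we solve Problem 1 for all lists which force $G'$ to be an abelian Hall subgroup. The multiplicities are then weighted counts of generating sets in an abelian group. In Theorem \ref{th2} we use this to attach a group to a weighted complete graph. Like $S_n$, this group is determined by its degree pattern. In fact it is determined by a part of the pattern which is easy to compute, whereas the multiplicity of its largest degree counts connected spanning subgraphs. A criterion for degree patterns would therefore certify that count, and Theorem \ref{main} follows. Theorem \ref{three} comes from a reduction of \textsc{3-Partition} to condition $(i)$. For Theorem \ref{undec}, we play lower bounds for multiplicities against one upper bound, which comes from the inequality of arithmetic and geometric means. This forces certain multiplicities to be products of others, and so linear conditions can express any Diophantine equation.

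Using a collapse of $\PH$ to rule out a description is an idea we take from Ikenmeyer, Pak and Panova \cite{IPP} and Chan and Pak \cite{CP}. Theorem \ref{undec} is in the spirit of the theorem of Hatami and Norin \cite{HN} on homomorphism densities of graphs. The proof of Theorem \ref{iso} uses Valiant's representation of formulas by determinants \cite{Valiant}. We are not aware of earlier results on the complexity of either of Brauer's two problems.

We write $\cd(G)$ for the set of irreducible character degrees of $G$, and we put
$$\alpha_d(G)=d^2n_d(G)/n_1(G).$$
Thus $\alpha_1(G)=1$ and $\sum_d\alpha_d(G)=|G'|$. If $K$ is abelian and $C\leq\Irr(K)$, then $C^\perp$ is the common kernel of the members of $C$. We follow \cite{Isaacs} for character theory and \cite{AB} for complexity theory. Primality can be tested in polynomial time \cite{AKS}, and we use this without further mention.

\section{Preliminaries}
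We need two facts about primes. The first is the short interval form of Linnik's theorem.

\begin{lemma}\emph{(\cite[Theorem 7]{Gal}; see also \cite{TZ}).}\label{lem1}
There is an absolute integer constant $L\geq 2$ with the following property. If $Q\geq2$, $1\leq m\leq Q$, $\gcd(a,m)=1$ and $x\geq Q^L$, then there is a prime $r\equiv a\pmod m$ with $x<r\leq x(1+1/Q)$.
\end{lemma}

The second is Vinogradov's three primes theorem for a fixed progression.

\begin{lemma}\emph{(\cite{Ayoub}).}\label{lem2}
Let $m$ be an even positive integer. Every sufficiently large integer congruent to $3$ modulo $m$ is a sum of three primes, each congruent to $1$ modulo $m$.
\end{lemma}

For a multigraph $\Gamma$, let $\conn(\Gamma)$ be the number of sets of edges which form a connected spanning subgraph. This is the value of the Tutte polynomial at $(1,2)$ when $\Gamma$ is connected.

\begin{lemma}\label{lem3}
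$(a)$ \emph{(\cite{JVW}).} Computing $\conn(\Gamma)$ is $\#\cP$-hard under polynomial-time Turing reductions.

$(b)$ \emph{(\cite{Toda}).} $\PH\subseteq\cP^{\#\cP}$.

$(c)$ \emph{(\cite{GJ}).} The following problem, \textsc{3-Partition}, is $\NP$-complete. Given positive integers $W,w_1,\dots,w_{3t}$ in unary, with $W/4<w_j<W/2$ and $\sum_j w_j=tW$, decide whether the $w_j$ can be split into $t$ triples, each with sum $W$.
\end{lemma}

The next lemma is the theorem of Davis, Putnam, Robinson and Matiyasevich. The degree is lowered to two by introducing new unknowns, and Lagrange's four squares theorem allows the unknowns to range over $\Z$.

\begin{lemma}\emph{(\cite{Mat}).}\label{lem4}
For every recursively enumerable set $E$ of non-negative integers there are polynomials $F_1,\dots,F_t\in\Z[\xi_1,\dots,\xi_s]$ of degree at most $2$ such that $E$ is the set of first coordinates of their common zeros in $\Z^s$.
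\end{lemma}

We now record two standard ways of counting characters.

\begin{lemma}\label{lem5} Let $G=A\rtimes K$ with $A$ and $K$ abelian. Let $t_d$ be the number of $\lambda\in\Irr(A)$ whose $K$-orbit has length $d$. Then $n_d(G)=|K|t_d/d^2$.
\end{lemma}
\begin{proof} Such a $\lambda$ extends to its inertia group $A\rtimes K_\lambda$. By the theorems of Gallagher and Clifford \cite[6.17, 6.11]{Isaacs}, exactly $|K_\lambda|=|K|/d$ irreducible characters of $G$ lie over $\lambda$, and all of them have degree $d$. There are $t_d/d$ orbits of length $d$.
\end{proof}

\begin{lemma}\label{lem6} Let $\beta:\F_2^a\times\F_2^a\to\F_2^b$ be bilinear. Let $u_j$ be the number of linear forms $\lambda$ on $\F_2^b$ for which the alternating form $\lambda(\beta(u,u')+\beta(u',u))$ has rank $2j$. Then $n_{2^j}(P_\beta)=2^{a-2j}u_j$.
\end{lemma}
\begin{proof} The subgroup $Z=0\times\F_2^b$ is central, and the commutator of $(u,z)$ and $(u',z')$ is $(0,\beta(u,u')+\beta(u',u))$. Regard $\lambda$ as a character of $Z$, and let $R$ be the preimage in $P_\beta$ of the radical of its alternating form. Then $R/\ker\lambda$ is the center of $P_\beta/\ker\lambda$, and $|P_\beta:R|=2^{2j}$. Each $\chi\in\Irr(P_\beta)$ over $\lambda$ has $Z(\chi)=R$, so $\chi(1)=2^j$ by \cite[2.31]{Isaacs}. The squares of these degrees add up to $|P_\beta:Z|=2^a$, and the result follows.
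\end{proof}

The last lemma is a variant of the construction in \cite{Valiant}.

\begin{lemma}\label{lem7} Given Boolean formulas $\varphi_0,\varphi_1$ in $y_1,\dots,y_n$, one can compute in polynomial time two $r\times r$ matrices $M_0(y),M_1(y)$ of linear forms in $y=(y_0,\dots,y_n)$ over $\F_2$ such that, for $y\in\F_2^{n+1}$:

$(i)$ if $y_0=0$, then $M_0(y)=M_1(y)$;

$(ii)$ if $y_0=1$, then $\rank M_i(y)=r-1+\varphi_i(y_1,\dots,y_n)$ for $i=0,1$.
\end{lemma}
\begin{proof} Write the formulas using only conjunction and negation. We attach to a formula an acyclic directed multigraph with a source and a sink, whose edges are labelled by variables. A variable gives a single edge. A conjunction joins two graphs in series. A negation adds an edge labelled $y_0$ from the source to the sink. By induction, when $y_0=1$ the value of the formula is the sum in $\F_2$, over all paths from the source to the sink, of the product of the labels.

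Take the disjoint union of the graphs of $\varphi_0$ and $\varphi_1$. Let it have $r-1$ vertices, and let $T(y)$ be its weighted adjacency matrix, which is nilpotent. Let $s_i$ and $t_i$ be the unit column vectors of the source and the sink of $\varphi_i$. Put
$$M_i(y)=\begin{pmatrix} y_0I+T(y)& y_0t_i\\ y_0s_i^{\top}&0\end{pmatrix}.$$
Then $(i)$ is clear. If $y_0=1$, then $I+T$ is invertible, and the Schur complement is $s_i^{\top}(I+T)^{-1}t_i=\sum_{j\geq 0} s_i^{\top}T^jt_i=\varphi_i(y_1,\dots,y_n)$. This gives $(ii)$.
\end{proof}

\section{Proofs of the main results}

Let $B$ be an abelian group. A \emph{weighting} of $B$ is a family $q=(q_C)$, indexed by the non-trivial cyclic subgroups $C$ of $B$, with $q_C\in\NN_{|C|}$. Put
$$w_d(B,q)=\sum_{\mathcal S}\ \prod_{C\in\mathcal S}(q_C-1),$$
where $\mathcal S$ runs over the sets of non-trivial cyclic subgroups which together generate a subgroup of order $d$. All terms are non-negative, $w_1(B,q)=1$, and $\sum_d w_d(B,q)=\prod_C q_C$.

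\begin{theorem}\label{th1}
$(a)$ For every weighting $q$ of an abelian group $B$ there is a metabelian group $G=G(B,q)$ with $n_1(G)=|B|$ and $\alpha_d(G)=w_d(B,q)$ for all $d$.

$(b)$ Let $G$ be a group with $n_1(G)=n$. Assume that every member of $\cd(G)$ divides $n$ and that $|G|/n$ is coprime to $n$. Then $G=G'\rtimes K$ with $G'$ and $K$ abelian, and there is a weighting $q$ of $B=\Irr(K)$ with $\alpha_d(G)=w_d(B,q)$ for all $d$. Moreover $\Irr(G')=\bigoplus_C V_C$, where $V_C$ is a $K$-submodule of order $q_C$ in which every non-zero element has stabilizer $C^\perp$.
\end{theorem}
\begin{proof} Let $K$ be abelian and $B=\Irr(K)$. Suppose that $V=\bigoplus_C V_C$ is a $K$-module, where $C$ runs over the non-trivial cyclic subgroups of $B$, $|V_C|=q_C$, and every non-zero element of $V_C$ has stabilizer $C^\perp$. Let $v\in V$, and let $\mathcal S$ be the set of those $C$ at which $v$ has a non-zero component. The stabilizer of $v$ is $\bigcap_{C\in\mathcal S}C^\perp=\langle\mathcal S\rangle^\perp$, which has index $|\langle\mathcal S\rangle|$. So exactly $w_d(B,q)$ elements of $V$ lie in orbits of length $d$. If $V\cong\Irr(A)$ and $G=A\rtimes K$, then Lemma \ref{lem5} gives $n_1(G)=|K|$ and $\alpha_d(G)=w_d(B,q)$. It remains to produce $V$ in each case.

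$(a)$ Identify $B$ with $\Irr(K)$. Let $V_C$ be the direct sum of the additive groups of the fields whose orders are the non-trivial prime power parts of $q_C$. Each of these fields contains a root of unity of order $|C|$. Hence the cyclic group $K/C^\perp$, of order $|C|$, acts on $V_C$ by multiplication with the required stabilizers. Take $A=\Irr(V)$.

$(b)$ The degree of any $\theta\in\Irr(G')$ divides $|G'|=|G|/n$. It also divides a member of $\cd(G)$, and hence $n$. So $G'$ is abelian. By the Schur--Zassenhaus theorem $G=G'\rtimes K$, where $K\cong G/G'$ is abelian of order $n$. Now $V=\Irr(G')$ is a module for
$$\Z[1/n]K\cong\prod_{C}\Z[1/n][\zeta_{|C|}],$$
where $C$ runs over all cyclic subgroups of $B$, and $K$ maps to the factor $C$ through a generator $\mu$ of $C$. Let $V=\bigoplus_CV_C$ be the corresponding decomposition. The summand for $C=1$ is zero, by Lemma \ref{lem5} and $n_1(G)=|K|$. If $g\in K\setminus C^\perp$, then $\mu(g)-1$ is a unit of $\Z[1/n][\zeta_{|C|}]$. So every non-zero element of $V_C$ has stabilizer $C^\perp$. In particular $K/C^\perp$ acts semiregularly on the non-zero elements of each Sylow subgroup of $V_C$, and therefore $q_C=|V_C|\in\NN_{|C|}$.
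\end{proof}

We next construct the groups needed for Theorem \ref{main}. Let $s\geq3$, and let $\Omega$ be the edge set of the complete graph on $\{0,1,\dots,s\}$. Let $B_0=\F_2^s$ have basis $b_1,\dots,b_s$. Put $b_0=0$, and put $b_e=b_i+b_j$ for $e=\{i,j\}\in\Omega$. Three of the $b_e$ have sum zero exactly when the edges form a triangle. A set of the $b_e$ spans $B_0$ exactly when the edges form a connected spanning subgraph.

Let $(q_e)_{e\in\Omega}$ be distinct primes congruent to $3$ modulo $4$, and put $v_e=q_e-1$. We call these primes \emph{separated} if a set $\mathcal T$ of $3$-element subsets of $\Omega$ is determined by the number $\sum_{\{e,f,g\}\in\mathcal T}v_ev_fv_g$. Give $\langle b_e\rangle$ the weight $q_e$, give all other non-trivial cyclic subgroups of $B_0$ the weight $1$, and let $H=G(B_0,q)$. Then $n_1(H)=2^s$, $|H|=2^s\prod_eq_e$, and
\begin{equation}\label{eq1}
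\alpha_2(H)=\sum_ev_e,\qquad
\alpha_4(H)=\sum_{\{e,f\}}v_ev_f+\sum_{\{e,f,g\}\text{ a triangle}}v_ev_fv_g.
\end{equation}
The largest degree of $H$ is $2^s$, and
\begin{equation}\label{eq2}
2^s\,n_{2^s}(H)=\alpha_{2^s}(H)=\sum_{F}\prod_{e\in F}v_e,
\end{equation}
where $F\subseteq\Omega$ runs over the connected spanning subgraphs.

\begin{theorem}\label{th2} Assume that the primes $q_e$ are separated. Let $G$ be a group of order $|H|$ whose degrees are powers of $2$, the largest being $2^s$. If $n_d(G)=n_d(H)$ for $d=1,2,4$, then $G\cong H$.
\end{theorem}
\begin{proof} Theorem \ref{th1}$(b)$ applies to $G$. It gives $G=G'\rtimes K$ and a weighting $(q'_C)$ of $B=\Irr(K)$, where $|B|=2^s$ and $\prod_Cq'_C=\prod_eq_e$. This product is squarefree and its prime factors are congruent to $3$ modulo $4$. Hence $q'_C=1$ whenever $|C|\geq4$. So each $q_e$ divides $q'_C$ for a unique subgroup $C=\langle\mu_e\rangle$, which has order $2$.

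We have $uv-1>(u-1)+(v-1)$ for $u,v>1$. Therefore
$$\alpha_2(G)=\sum_{|C|=2}(q'_C-1)\geq\sum_ev_e,$$
with equality only if the $\mu_e$ are distinct. By \eqref{eq1} they are distinct. It follows that
$$\alpha_4(G)=\sum_{\{e,f\}}v_ev_f+\sum_{\{e,f,g\}:\ \mu_e\mu_f\mu_g=1}v_ev_fv_g.$$
Comparing with \eqref{eq1} and using that the primes are separated, we see that $\mu_e\mu_f\mu_g=1$ exactly when $\{e,f,g\}$ is a triangle. In particular $\mu_{\{i,j\}}=\mu_{\{0,i\}}\mu_{\{0,j\}}$ for $1\leq i<j\leq s$.

As $2^s\in\cd(G)$, the $\mu_e$ generate $B$. Hence the $s$ involutions $\mu_{\{0,i\}}$ form a basis of $B$, and $b_e\mapsto\mu_e$ extends to an isomorphism $B_0\to B$. Finally, $G'$ is cyclic of order $\prod_eq_e$, and $K$ acts on its subgroup of order $q_e$ through the sign $\mu_e$. The group $H$ has the same description with $b_e$ in place of $\mu_e$. Thus $G\cong H$.
\end{proof}

{\bf Proof of Theorem \ref{main}.} Let $\Gamma$ be a multigraph on $\{0,\dots,s\}$ with $h$ edges. Each loop doubles $\conn(\Gamma)$, and graphs with $s\leq2$ can be treated directly. So we assume that $\Gamma$ has no loops and that $s\geq3$. For $e\in\Omega$, let $\kappa_e$ be the number of edges of $\Gamma$ joining the ends of $e$. Put $M=2^{h+1}+1$, so that $\conn(\Gamma)<M$.

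{\bf Step $1.$} Choose the primes. Identify $\Omega$ with $\{1,\dots,m\}$, and put
$$R=3m^2+1,\qquad c_e=e+Re^2+R^2e^3,\qquad X=(4M)^L.$$
By Lemma \ref{lem1} with $Q=4M$, there are primes $q_e$ with
\begin{equation}\label{eq3}
X^{c_e}<q_e\leq2X^{c_e},\qquad q_e\equiv3\pmod4,\qquad q_e\equiv2^{\kappa_e}\pmod M.
\end{equation}
Their binary lengths are polynomial in $s+h$.

We claim that any primes satisfying \eqref{eq3} are separated. They are clearly distinct. The base $R$ expansion of $t=c_e+c_f+c_g$ determines the first three power sums of $e,f,g$, and these determine the set $\{e,f,g\}$. So different triples give different values of $t$. Also $X^t\leq v_ev_fv_g<8X^t$. The products belonging to smaller exponents have sum less than $8X^t/(X-1)<X^t$. Thus each product exceeds the sum of all smaller ones, and the claim follows.

{\bf Step $2.$} Certify $\conn(\Gamma)$. A \emph{certificate} for $\Gamma$ consists of primes satisfying \eqref{eq3} and a list $x$, supported on $\{1,2,4,\dots,2^s\}$, such that
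$$x_{2^s}>0,\qquad\sum_dd^2x_d=|H|,\qquad x_d=n_d(H)\ \text{ for }d=1,2,4.$$
Certificates have polynomial size. By \eqref{eq1} they can be recognized in polynomial time. Taking $x=X_1(H)$, we see that some certificate has $x\in\PP$.

Conversely, suppose that a certificate has $x\in\PP$. Then $x=X_1(H)$ by Theorem \ref{th2}. Now $v_e\equiv2^{\kappa_e}-1\pmod M$, and $2^{\kappa_e}-1$ is the number of non-empty sets of edges of $\Gamma$ joining the ends of $e$. Hence \eqref{eq2} gives
$$2^sx_{2^s}\equiv\conn(\Gamma)\pmod M.$$
So $\conn(\Gamma)$ is the remainder of $2^sx_{2^s}$ modulo $M$.

{\bf Step $3.$} Deduce the collapse. By Lemma \ref{lem3}$(a)$, any set in $\cP^{\#\cP}$ is decided in polynomial time with an oracle for $\conn$. By Step 2, an input is accepted if and only if there exist certificates for the successive queries such that the computation using the resulting answers accepts and all the lists in these certificates lie in $\PP$. The class $\Sigma_k^p$ is closed under polynomially many conjunctions and under existential quantification of polynomial length. So $\PP\in\Sigma_k^p$ implies $\cP^{\#\cP}\subseteq\Sigma_k^p$, and then $\PH=\Sigma_k^p$ by Lemma \ref{lem3}$(b)$. Only lists whose degrees are powers of $2$ were used. $\hfill\square$

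\medskip
{\bf Proof of Theorem \ref{three}.} A group $G$ has the given group algebra if and only if $n_1(G)=p^2$, $\cd(G)\subseteq\{1,p,p^2\}$, $\alpha_p(G)=a$ and $|G|=p^2N$. As $p\nmid N$, Theorem \ref{th1} applies. If $B$ is elementary abelian of order $p^2$, then its non-trivial cyclic subgroups are the $p+1$ subgroups of order $p$, and we obtain $(i)$. If $B$ is cyclic, we obtain $(ii)$. The problem lies in $\NP$, since it suffices to guess the at most $\log_2N$ factors greater than $1$, together with their prime factorizations. It remains to reduce \textsc{3-Partition} to it.

{\bf Step $1.$} Construct the instances. Let $W,w_1,\dots,w_{3t}$ be as in Lemma \ref{lem3}$(c)$, with $t\geq2$. Choose a prime $p$ with $t\leq p\leq2t$. Append $p+1-t$ further weights equal to $W$, and call the resulting weights $w_1,\dots,w_h$. The instance is positive if and only if these can be split into $p+1$ parts, each with sum $W$. Each part of such a splitting has at most three members. Put
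$$Q=24hp^2W^2,\qquad X=Q^{4L},\qquad T=X\Bigl(p+1+\frac1{4W^2}\Bigr).$$
For $j=1,\dots,h$ in turn, let $r_j$ be the least prime which is congruent to $1+p$ modulo $p^2$, differs from $r_1,\dots,r_{j-1}$, and satisfies $r_j^W\geq X^{w_j}$. As $X^{w_j/W}\geq Q^L$, applying Lemma \ref{lem1} to $h$ consecutive intervals gives
\begin{equation}\label{eq4}
X^{w_j/W}\leq r_j\leq X^{w_j/W}(1+1/Q)^h.
\end{equation}
The number $X$ is polynomial in the size of the unary input, so the $r_j$ can be found in polynomial time. Put $N=r_1\cdots r_h$. Our instances are the triples $(p,a,b)$ of non-negative integers with
$$p\mid a,\qquad a+p+1\leq T,\qquad 1+a+p^2b=N.$$
There are polynomially many of them.

{\bf Step $2.$} Assume that a splitting exists. Let $q_i$ be the product of the $r_j$ over the $i$-th part, for $0\leq i\leq p$. Then $q_i\in\NN_p$, and \eqref{eq4} gives $q_i\leq X(1+1/Q)^{3h}\leq X(1+6h/Q)$. Hence $\sum_iq_i\leq T$. By Theorem \ref{th1}$(a)$, these weights on the elementary abelian group of order $p^2$ give a group which realizes one of our instances.

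{\bf Step $3.$} Assume that one of our instances is realized. The number $N$ is squarefree and has no prime factor congruent to $1$ modulo $p^2$. So $(ii)$ would force $a+1=N\geq X^{p+1}>T$, which is not the case. Thus $(i)$ holds, and $\sum_iq_i=a+p+1\leq T$. The factorization $N=q_0\cdots q_p$ splits the weights into $p+1$ parts with sums $W+k_i$, where the $k_i$ are integers and $\sum_ik_i=0$. Put $\tau=(\ln X)/W$, so that $\tau\geq1/W$. By \eqref{eq4} we have $q_i\geq Xe^{k_i\tau}$.

Suppose that some $k_i\geq1$. Since $e^z\geq1+z$ for all real $z$, and $e^z\geq1+z+z^2/2$ for $z\geq0$, we get
$$\sum_iq_i\geq X(p+1+\tau^2/2)>T,$$
a contradiction. So every $k_i$ is zero, and a splitting exists. $\hfill\square$

\medskip
{\bf Proof of Theorem \ref{undec}.} Let $F_1,\dots,F_t\in\Z[\xi_1,\dots,\xi_s]$ be given by Lemma \ref{lem4}.

{\bf Step $1.$} Define the linear condition. Choose distinct primes $\ell_{ij}\geq7$, for $1\leq i\leq6s$ and $1\leq j\leq3$. Put $n=4\prod_{i,j}\ell_{ij}$ and $m=5n$, and let $D$ be the set of divisors of $n$. Fix a positive integer $c$ with $c\equiv1\pmod n$ and $c\equiv4\pmod5$. Let $D_0\subseteq D$ consist of the products of at most one prime $\ell_{ij}$ for each value of $j$, including the empty product. Let $\omega(d)$ be the number of prime factors of $d\in D_0$. In terms of the unknowns $x_d$, put
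$$\alpha_d=d^2x_d/n,\qquad y_i=\alpha_{\ell_{i1}},\qquad u=c+\sum_iy_i,$$
and for $1\leq h\leq s$ put
$$\eta_h=(y_{6h-5}+y_{6h-4}+y_{6h-3}-y_{6h-2}-y_{6h-1}-y_{6h})/m.$$
Each $F_\nu(\eta_1,\dots,\eta_s)$ is a polynomial of degree at most $2$ in the $y_i$. Let $\widetilde F_\nu$ be obtained from it by replacing each monomial $y_iy_k$, $i\leq k$, by $\alpha_{\ell_{i1}\ell_{k2}}$. Let $f=\eta_1$, and let $\mathcal L$ be the following system, with denominators cleared:

$(1)$ $x_1=n$ and $\sum_{d\in D}\alpha_d\equiv1\pmod n$;

$(2)$ $\alpha_{\ell_{i2}}=\alpha_{\ell_{i3}}=y_i$ and $y_i\equiv0\pmod m$ for all $i$;

$(3)$ $3+\alpha_2=3u$;

$(4)$ $1+\alpha_2+\alpha_4\equiv4\pmod5$;

$(5)$ $1+\alpha_2+\alpha_4=\sum_{d\in D_0}c^{3-\omega(d)}\alpha_d$;

$(6)$ $\widetilde F_\nu=0$ for $1\leq \nu\leq t$.

\noindent All of these are linear in the $x_d$.

{\bf Step $2.$} If $G$ satisfies $\mathcal L$, then $f(X_1(G))\in E$. By $(1)$ we have $|G|/n\equiv1\pmod n$. So Theorem \ref{th1}$(b)$ gives a weighting $q$ of an abelian group $B$ of order $n$ with $\alpha_d=w_d(B,q)$. For $d\in D_0$, the set of subgroups of prime order dividing $d$ contributes one term to $w_d(B,q)$. Hence
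\begin{equation}\label{eq5}
\alpha_d\geq\prod_{\ell\mid d}\alpha_\ell\qquad(d\in D_0),
\end{equation}
where $\ell$ runs over primes. By $(2)$ and $(5)$ it follows that
\begin{equation}\label{eq6}
1+\alpha_2+\alpha_4\geq\prod_{j=1}^3\Bigl(c+\sum_i\alpha_{\ell_{ij}}\Bigr)=u^3,
\end{equation}
with equality only if equality holds in \eqref{eq5} for every $d\in D_0$.

Let $B_2$ be the Sylow $2$-subgroup of $B$. Then $1+\alpha_2+\alpha_4$ is the product of the $q_C$ with $C\leq B_2$. If $B_2$ were cyclic, then $1+\alpha_2$ would be one of these factors. But $u\equiv4\pmod5$, so $1+\alpha_2=3u-2$ is divisible by $5$, and this would contradict $(4)$. So $B_2$ is a Klein four-group. By $(3)$ its three weights have sum $3u$. By the inequality of arithmetic and geometric means, their product $1+\alpha_2+\alpha_4$ is at most $u^3$.

Thus equality holds in \eqref{eq6}, and so $\alpha_{\ell_{i1}\ell_{k2}}=y_iy_k$ for all $i,k$. The $\eta_h$ are integers by $(2)$, and now $(6)$ says that they form a common zero of $F_1,\dots,F_t$. Hence $\eta_1\in E$.

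{\bf Step $3.$} Every member of $E$ occurs. Let $(\xi_1,\dots,\xi_s)\in\Z^s$ be a common zero of the $F_\nu$, and let $T$ be a large integer. By Lemma \ref{lem2} there are primes $q_1,\dots,q_{6s}$, all congruent to $1$ modulo $m$, such that for every $h$
$$q_{6h-5}+q_{6h-4}+q_{6h-3}=3+m(T+\xi_h),\qquad q_{6h-2}+q_{6h-1}+q_{6h}=3+mT.$$
Put $u_0=c+\sum_i(q_i-1)$. Then $u_0\equiv1\pmod n$ and $u_0\equiv4\pmod5$. Let $B$ be the direct product of a Klein four-group and a cyclic group of order $n/4$. Give the subgroup of order $\ell_{ij}$ the weight $q_i$, give each subgroup of order $2$ the weight $u_0$, and give the remaining cyclic subgroups the weight $1$.

For $G=G(B,q)$ we then have $y_i=q_i-1$, $u=u_0$ and $\eta_h=\xi_h$. Moreover equality holds in \eqref{eq5}, and
$$\alpha_2=3(u-1),\qquad1+\alpha_2+\alpha_4=u^3,\qquad\sum_d\alpha_d=u^3\prod_iq_i^3.$$
So $G$ satisfies $(1)$--$(6)$, and $f(X_1(G))=\xi_1$. $\hfill\square$

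\medskip
{\bf Proof of Corollary \ref{cor}.} Apply Theorem \ref{undec} to a set $E$ which is not recursive. For an integer $e\geq0$, consider the system consisting of $\mathcal L$ and $f(x)=e$. After adding two non-negative unknowns for each congruence, it takes the form $Uz=b(e)$, where the integer matrix $U$ does not depend on $e$. Its non-negative integer solutions form a finite union of translates of the monoid of non-negative integer solutions of $Uz=0$. This monoid is finitely generated, and the translates can be computed from $e$ (see \cite[Chapters 16 and 17]{Sch}).

To a vector $z$ with coordinates $x_d$, $d\in D$, attach the algebra $\bigoplus_dM_d(\C)^{x_d}$. Let $A_1,\dots,A_r$ be attached to generators of the monoid. From $e$ we can then compute finitely many algebras $A_0$ such that $e\in E$ if and only if one of them is a positive instance of the problem in the corollary. An algorithm for that problem would therefore decide $E$. $\hfill\square$

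\medskip
{\bf Proof of Theorem \ref{iso}.} By Lemma \ref{lem6}, the numbers $g_j=n_{2^j}(P_\beta)$ and $h_j=n_{2^j}(P_\gamma)$ are $\#\cP$ functions of the input and $j$. They vanish when $j$ exceeds the size of the input. The two algebras are isomorphic if and only if $\sum_j(g_j^2+h_j^2)=\sum_j2g_jh_j$, and both sides are $\#\cP$ functions. So the problem lies in $\CeP$.

The Cook--Levin reduction can be made to preserve the number of solutions. Hence it is $\CeP$-hard to decide whether two Boolean formulas $\varphi_0,\varphi_1$ have equally many satisfying assignments. We may assume that they have the same variables $y_1,\dots,y_n$, by taking conjunctions with new variables. Let $M_0(y),M_1(y)$ be as in Lemma \ref{lem7}, and write $M_i(y)=\sum_{l=0}^ny_lM_{il}$. Define $\beta_i:\F_2^{2r}\times\F_2^{2r}\to\F_2^{n+1}$ by
$$\beta_i((u,v),(u',v'))=(u^{\top}M_{il}v')_{0\leq l\leq n}.$$
The linear form on $\F_2^{n+1}$ with coefficient vector $y$ gives the alternating form $u^{\top}M_i(y)v'+u'^{\top}M_i(y)v$, whose rank is $2\rank M_i(y)$. By Lemma \ref{lem6}, we have $\C P_{\beta_0}\cong\C P_{\beta_1}$ if and only if $M_0(y)$ and $M_1(y)$ take each rank equally often. By Lemma \ref{lem7}, this happens if and only if $\varphi_0$ and $\varphi_1$ have equally many satisfying assignments. This proves completeness.

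Finally, suppose that $\CeP\subseteq\Sigma_k^p$. One can simulate a $\cP^{\#\cP}$ computation by guessing the answers of the oracle and verifying each of them by a $\CeP$ condition. So $\cP^{\#\cP}\subseteq\Sigma_k^p$, and $\PH=\Sigma_k^p$ by Lemma \ref{lem3}$(b)$. $\hfill\square$

\begin{thebibliography}{99}

\bibitem{AKS} M. Agrawal, N. Kayal and N. Saxena, PRIMES is in P, \emph{Ann. of Math.} {\bf 160} (2004), 781--793.

\bibitem{AB} S. Arora and B. Barak, \emph{Computational Complexity: A Modern Approach}, Cambridge University Press, 2009.

\bibitem{Ayoub} R. Ayoub, On Rademacher's extension of the Goldbach--Vinogradoff theorem, \emph{Trans. Amer. Math. Soc.} {\bf 74} (1953), 482--491.

\bibitem{BNOT} C. Bessenrodt, H. N. Nguyen, J. B. Olsson and H. P. Tong-Viet, Complex group algebras of the double covers of the symmetric and alternating groups, \emph{Algebra Number Theory} {\bf 9} (2015), 601--628.

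\bibitem{BY} F. Bian and Y. Yang, Almost simple groups with identical character degree multisets, arXiv:2612.04755.

\bibitem{Brauer} R. Brauer, Representations of finite groups, in \emph{Lectures on Modern Mathematics, Vol. I}, Wiley, 1963, 133--175.

\bibitem{CP} S. H. Chan and I. Pak, Equality cases of the Alexandrov--Fenchel inequality are not in the polynomial hierarchy, \emph{Forum Math. Pi} {\bf 12} (2024).

\bibitem{Craven} D. A. Craven, Symmetric group character degrees and hook numbers, \emph{Proc. London Math. Soc.} {\bf 96} (2008), 26--50.

\bibitem{Gal} P. X. Gallagher, A large sieve density estimate near $\sigma=1$, \emph{Invent. Math.} {\bf 11} (1970), 329--339.

\bibitem{GJ} M. R. Garey and D. S. Johnson, \emph{Computers and Intractability}, Freeman, 1979.

\bibitem{HN} H. Hatami and S. Norin, Undecidability of linear inequalities in graph homomorphism densities, \emph{J. Amer. Math. Soc.} {\bf 24} (2011), 547--565.

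\bibitem{IPP} C. Ikenmeyer, I. Pak and G. Panova, Positivity of the symmetric group characters is as hard as the polynomial time hierarchy, \emph{Int. Math. Res. Not.} (2024), 8442--8458.

\bibitem{Isaacs} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{Isaacs86} I. M. Isaacs, Recovering information about a group from its complex group algebra, \emph{Arch. Math.} {\bf 47} (1986), 293--295.

\bibitem{JVW} F. Jaeger, D. L. Vertigan and D. J. A. Welsh, On the computational complexity of the Jones and Tutte polynomials, \emph{Math. Proc. Cambridge Philos. Soc.} {\bf 108} (1990), 35--53.

\bibitem{Mat} Yu. V. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{Moreto} A. Moret\'o, Complex group algebras of finite groups: Brauer's Problem 1, \emph{Adv. Math.} {\bf 208} (2007), 236--248.

\bibitem{Sch} A. Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

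\bibitem{TZ} J. Thorner and A. Zaman, Refinements to the prime number theorem for arithmetic progressions, \emph{Math. Z.} {\bf 306} (2024).

\bibitem{Toda} S. Toda, PP is as hard as the polynomial-time hierarchy, \emph{SIAM J. Comput.} {\bf 20} (1991), 865--877.

\bibitem{TV1} H. P. Tong-Viet, Symmetric groups are determined by their character degrees, \emph{J. Algebra} {\bf 334} (2011), 275--284.

\bibitem{TV2} H. P. Tong-Viet, Simple classical groups of Lie type are determined by their character degrees, \emph{J. Algebra} {\bf 357} (2012), 61--68.

\bibitem{Valiant} L. G. Valiant, Completeness classes in algebra, in \emph{Proc. 11th ACM Symposium on Theory of Computing}, 1979, 249--261.

\end{thebibliography}

\end{document}
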